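\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{law}{Third conservation law of elastic strips}
\newtheorem*{thA}{Theorem 1}
\newtheorem*{thB}{Theorem 2}
\newtheorem*{thC}{Theorem 3}
\newtheorem*{thD}{Theorem 4}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dub}{\dot{\bar u}}

\begin{document}

\title{Integrability of elastic strips and the elastic M\"obius strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chubelaschwili and Pinkall found two integrable families among the critical points of the Sadowsky functional. We show that the full equilibrium equations are completely integrable. They have a third conservation law, and their general solution is given by hyperelliptic functions of genus two. We apply this to M\"obius strips whose normal curvature changes sign once. The new law forces every such strip in equilibrium to have the twofold symmetry which Sadowsky assumed. In this class a strip of minimal energy exists. Its centerline is a single analytic arc which closes up to a simple unknotted curve.
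\end{abstract}

\section{Introduction}

Let $\gamma$ be a space curve with curvature $\kappa$, torsion $\tau$ and modified torsion $\lambda=\tau/\kappa$. Up to a factor, a narrow developable strip with centerline $\gamma$ has the bending energy
\begin{equation}\label{S}
S(\gamma)=\int_0^L\kappa^2(1+\lambda^2)^2\,ds
\end{equation}
of Sadowsky \cite{Sa1,Sa2}. The critical points of $S$ for fixed length are called elastic strips. Chubelaschwili and Pinkall \cite{CP} described them by two conservation laws, for a force vector $b_0$ and a torque vector $b_1$. Their main theorems integrate two special classes, the force--free strips and the momentum strips, in terms of spherical elastic curves. They also treat helices and, following Hangan and Murea, geodesics of cylinders. Starostin and van der Heijden \cite{SH2} later showed that force--free strips lie on spheres. To our knowledge no further first integral was known, and general elastic strips have only been computed numerically.

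The problem behind \cite{CP} is to describe the M\"obius strip of least energy. Sadowsky \cite{Sa2} assumed that this strip is invariant under a half turn. From this and from an experiment he inferred that the curvature jumps at a point of the axis, and that the rulings there make an angle of $45^\circ$ with the centerline. Numerical solutions for this and related models are given in \cite{SH1,MH,NA}. Freddi, Hornung, Mora and Paroni \cite{F1,F2} derived a corrected functional from plate theory, which agrees with \eqref{S} for $|\lambda|\le1$. They proved that it has minimizers with M\"obius boundary conditions, and that under regularity assumptions the centerline is not planar.

We use the notation of \cite{CP}, which is recalled in Section 2. In particular $\mu$ is the multiplier of the length constraint, $a_3$ is the binormal component of the force and $s_2$ is the normal component of the moment. Put
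\[
p=\kappa(1+\lambda^2),\qquad q=\tau(1+\lambda^2),\qquad m=\ip{b_0}{b_1}.
\]
Our results are the following.

\begin{law}
Along every elastic strip the function
\begin{equation}\label{K}
K=\tfrac14p^2s_2^2+(a_3+pq)^2+\tfrac14q^4+\tfrac{\mu}{2}q^2-mq
\end{equation}
is constant.
\end{law}

\begin{thA}
The equilibrium equations of elastic strips form a completely integrable Hamiltonian system.
\end{thA}

\begin{thB}
Every elastic strip can be found by quadratures. If the polynomial
\begin{equation}\label{R}
R(x)=4\Big(x^2+\frac{\mu}{4}x+\frac{|b_0|^2}{16}\Big)
\Big(x\big(x+\frac{\mu}{8}\big)^2+\frac{K}{16}x-\frac{m^2}{256}\Big)
\end{equation}
has simple roots, then $p+iq$ is an explicit abelian function of the genus two curve $y^2=R(x)$, evaluated along a straight line in the Jacobian.
\end{thB}

The roots are simple for an open and dense set of initial data. For both families of \cite{CP} the polynomial $R$ has a multiple root.

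The normal of a M\"obius strip is reversed after one circuit, so the normal curvature of the centerline has to change sign. We consider strips for which this happens only once, at a point which we call the seam (Definition \ref{defM}). Neither symmetry nor smoothness is assumed.

\begin{thC}
Every elastic M\"obius strip of this kind is invariant under the half turn about the binormal line at the seam. It is real analytic and has positive curvature, up to and including both sides of the seam, where $|\lambda|=1$.
\end{thC}

\begin{thD}
Among the M\"obius strips of this kind with given length there is one of minimal energy. Every minimizer is elastic, and its centerline is simple and unknotted.
\end{thD}

Thus a minimizer is a single arc of the solution in Theorem 2, and its parameters solve four equations in four unknowns (Proposition \ref{closing}). We do not prove that it is unique, nor that it also minimizes among strips whose normal curvature changes sign more often.

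\section{Elastic strips}

Let $\gamma$ be a Frenet curve with frame $T,N,B$. A prime denotes the derivative with respect to the arclength $s$, so that
\begin{equation}\label{frenet}
\gamma'=T,\qquad T'=\kappa N,\qquad N'=-\kappa T+\tau B,\qquad B'=-\tau N.
\end{equation}
The associated strip has normal $N$ and rulings in the direction $\lambda T+B$. It is elastic if $\gamma$ is critical for $S-\mu L$. Define
\begin{equation}\label{as}
\begin{aligned}
s_1&=2q, & s_2&=s_1'/\kappa, & s_3&=p(1-\lambda^2),\\
a_1&=\tfrac12(p^2+\mu),\quad & a_2&=a_1'/\kappa,\quad & a_3&=\tau s_3-\kappa s_1-s_2'
\end{aligned}
\end{equation}
and
\begin{equation}\label{b}
b_0=a_1T+a_2N+a_3B,\qquad J=s_1T+s_2N+s_3B=b_1+\gamma\times b_0.
\end{equation}
The two conservation laws of \cite{CP} state that the strip is elastic if and only if $b_0$ is constant, and that $b_1$ is then constant as well. In components, $b_0'=b_1'=0$ reads
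\begin{equation}\label{ode}
\begin{aligned}
a_1'&=\kappa a_2,\quad & a_2'&=-\kappa a_1+\tau a_3, & a_3'&=-\tau a_2,\\
s_1'&=\kappa s_2, & s_2'&=-\kappa s_1+\tau s_3-a_3,\quad & s_3'&=-\tau s_2+a_2.
\end{aligned}
\end{equation}

To close this system we express $\kappa,\tau$ through $s_1,s_3$. An inversion of this kind is used by Neukirch and Audoly \cite{NA}. Let
\[
W(\kappa,\tau)=(\kappa+\tau^2/\kappa)^2\ \text{ for }\kappa>0,\qquad W(0,0)=0,
\]
and $W=\infty$ elsewhere. This is the integrand of $S$. It is the square of a nonnegative, convex, lower semicontinuous function, so it has these properties too. Moreover $W\ge\kappa^2+2\tau^2$.

\begin{lemma}\label{legendre}
For $s_1,s_3\in\R$ put $r=\sqrt{s_1^2+s_3^2}$, $p=\frac12(s_3+r)$ and $q=\frac12s_1$. The function $s_3\kappa+s_1\tau-\frac12W(\kappa,\tau)$ attains its maximum exactly at
\begin{equation}\label{inv}
\kappa=\frac{p^2}{r}=\frac{\partial}{\partial s_3}\frac{p^2}{2},\qquad
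\tau=\frac{pq}{r}=\frac{\partial}{\partial s_1}\frac{p^2}{2},
\end{equation}
where $\kappa=\tau=0$ for $r=0$. These are Lipschitz functions of $(s_1,s_3)$, analytic for $r>0$. For $p>0$ they invert the formulas for $s_1,s_3$ in \eqref{as}, and $p,q$ have their previous meaning.
\end{lemma}

\begin{proof}
Write $(\kappa,\tau)=\varrho(\cos^2\vartheta,\sin\vartheta\cos\vartheta)$ with $\varrho\ge0$ and $|\vartheta|<\pi/2$. The function becomes
\[
\tfrac12\varrho\,(s_3+s_3\cos2\vartheta+s_1\sin2\vartheta)-\tfrac12\varrho^2\le\varrho p-\tfrac12\varrho^2 .
\]
For $p=0$ it is maximal only at $\varrho=0$. For $p>0$ it is maximal only at $\varrho=p$, $(\cos2\vartheta,\sin2\vartheta)=(s_3,s_1)/r$. This gives \eqref{inv}. The functions \eqref{inv} are homogeneous of degree one and analytic away from the origin, hence Lipschitz. The last claim follows from $q^2=p(p-s_3)$ and $pr=p^2+q^2$.
\end{proof}

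With \eqref{inv} we regard \eqref{ode} as a locally Lipschitz system for
\[
Z=(a_1,a_2,a_3,s_1,s_2,s_3)\in\R^6.
\]
Since $(p^2/2)'=\kappa s_3'+\tau s_1'=a_1'$, the function $\mu:=2a_1-p^2$ is constant along solutions. So the solutions in the connected open set $\Omega=\{p>0\}$ satisfy \eqref{as}, and they correspond exactly to the elastic strips. In particular elastic strips are real analytic.

\section{The third conservation law of elastic strips}

We introduce a new parameter $t$ by
\[
ds=(1+\lambda^2)\,dt
\]
and denote $d/dt$ by a dot. Then $\kappa\,ds=p\,dt$ and $\tau\,ds=q\,dt$. Put
\[
w=a_3+pq,\qquad v=a_3+\tfrac12pq .
\]

\begin{lemma}\label{tsystem}
An elastic strip satisfies
\begin{gather}
\dot p=a_2,\qquad \dot a_2=-pa_1+qa_3,\qquad \dot a_3=-q\dot p,\label{pa}\\
\dot q=\tfrac12ps_2,\qquad \dot s_2=-(1+\lambda^2)w,\qquad \dot w=p\dot q,\label{qw}\\
2\dot p\dot q+(p^2-q^2)w=p\,(m-\mu q-q^3),\label{m}\\
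\ddot q=\tfrac12(m-\mu q-q^3)-pw.\label{qdd}
\end{gather}
\end{lemma}

\begin{proof}
Multiplying \eqref{ode} by $1+\lambda^2$ gives \eqref{pa} and \eqref{qw}, where we use
$-ps_1+qs_3=-(1+\lambda^2)pq$. Next,
\[
m=\ip{b_0}{J}=q(p^2+\mu)+\frac{2\dot p\dot q}{p}+(w-pq)\frac{p^2-q^2}{p},
\]
which is \eqref{m}. From \eqref{qw} we get $2p\ddot q=2\dot p\dot q-(p^2+q^2)w$. Eliminating $\dot p\dot q$ by \eqref{m} yields \eqref{qdd}.
\end{proof}

\begin{law}
Along every elastic strip
\[
K=\dot q^2+w^2+\tfrac14q^4+\tfrac\mu2q^2-mq
\]
is constant.
\end{law}

\begin{proof}
By \eqref{qw} this is the function \eqref{K}, and
\[
\dot K=\dot q\,(2\ddot q+2pw+q^3+\mu q-m).
\]
The bracket vanishes by \eqref{qdd}.
\end{proof}

\begin{thA}
The system \eqref{ode} is Hamiltonian for the Lie--Poisson structure of the Euclidean group, with $H=\frac12p^2-a_1=-\frac\mu2$. The function $K$ Poisson commutes with $H$. The functions $H$, $K$ and the Casimir functions $|b_0|^2$, $m$ are independent on an open dense subset of $\Omega$. Hence the system is completely integrable in the sense of Liouville.
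\end{thA}

\begin{proof}
Let $\mathbf a=(a_1,a_2,a_3)$ and $\mathbf s=(s_1,s_2,s_3)$. By Lemma \ref{legendre} we have $H_{\mathbf s}=(\tau,0,\kappa)$ and $H_{\mathbf a}=(-1,0,0)$. So \eqref{ode} has the Lie--Poisson form
\[
\mathbf a'=\mathbf a\times H_{\mathbf s},\qquad
\mathbf s'=\mathbf s\times H_{\mathbf s}+\mathbf a\times H_{\mathbf a},
\]
and the third conservation law says $\{H,K\}=0$. The functions $p,q,\mu,a_2,w$ and $\dot q=\frac12ps_2$ are analytic coordinates on $\Omega$. At the points with $q=w=0$ we find from \eqref{m}
\[
\frac{\partial(|b_0|^2,m,K)}{\partial(a_2,w,\dot q)}
=\det\begin{pmatrix}2a_2&0&0\\ 2\dot q/p&p&2a_2/p\\ 0&0&2\dot q\end{pmatrix}
=4pa_2\dot q .
\]
By analyticity $\mu,|b_0|^2,m,K$ are independent on an open dense set. The generic symplectic leaves have dimension four, so two commuting integrals suffice.
\end{proof}

We shall need one more identity.

\begin{lemma}\label{Gamma}
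Let $\Gamma=a_2(p-s_3)+a_3s_2$ and $\delta=|b_0|^2-\frac14\mu^2$. Along an elastic strip
\[
\dot\Gamma=-\delta\lambda^2-v^2 .
\]
\end{lemma}

\begin{proof}
We have $p-s_3=p\lambda^2$ and $\dot p-\dot s_3=qs_2-\lambda^2a_2$. With \eqref{pa} and \eqref{qw},
\begin{align*}
\dot\Gamma&=(-pa_1+qa_3)p\lambda^2+a_2(qs_2-\lambda^2a_2)-qa_2s_2-(1+\lambda^2)a_3(a_3+pq)\\
&=-\lambda^2(a_2^2+a_3^2+p^2a_1)-a_3^2-pqa_3 .
\end{align*}
Now insert $a_2^2+a_3^2+p^2a_1=|b_0|^2+a_1(p^2-a_1)=\delta+\frac14p^4$.
\end{proof}

\section{Genus two strips}

For an elastic strip we define complex functions and constants by
\begin{equation}\label{defu}
u=\tfrac12(p+iq),\quad \xi=|u|^2+\tfrac\mu2+iv,\quad
\alpha=\tfrac i4m,\quad \beta^2=\tfrac14(\delta-K).
\end{equation}
Either square root may be taken for $\beta$. Since $p>0$, the function $u$ has no zeros.

\begin{lemma}\label{complex}
We have
\begin{gather}
\ddot u=\alpha-(\xi+|u|^2)u,\qquad \dot\xi=2\bar u\dot u,\label{ueq}\\
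\dot u^2+\xi u^2-2\alpha u=\beta^2,\label{I1}\\
|\xi|^2+2|\dot u|^2+2\alpha(u-\bar u)+|u|^4=|b_0|^2-2\beta^2.\label{I2}
\end{gather}
\end{lemma}

\begin{proof}
Substituting $a_3=v-\frac12pq$ and $w=v+\frac12pq$ in Lemma \ref{tsystem} gives $\dot v=\frac12(p\dot q-q\dot p)$ and
\[
\ddot p=-\tfrac12(p^2+q^2+\mu)p+qv,\qquad
\ddot q=-\tfrac12(p^2+q^2+\mu)q-pv+\tfrac m2 .
\]
This is \eqref{ueq}. The definitions of $\delta$ and $K$ and the relation \eqref{m} become
\begin{align*}
\delta&=\dot p^2+(v-\tfrac12pq)^2+\tfrac14p^4+\tfrac\mu2p^2,\\
K&=\dot q^2+(v+\tfrac12pq)^2+\tfrac14q^4+\tfrac\mu2q^2-mq,\\
0&=2\dot p\dot q+(p^2-q^2)v+\tfrac12pq(p^2+q^2)+\mu pq-mp .
\end{align*}
The difference of the first two lines is four times the real part of \eqref{I1}, and the third line is four times its imaginary part. Adding $\frac14\mu^2$ to half the sum of the first two lines gives \eqref{I2}.
\end{proof}

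\begin{remark}
With $u=e^{\phi}$, equations \eqref{ueq} and \eqref{I1} give
\[
\ddot\phi=-e^{\phi+\bar\phi}-\alpha e^{-\phi}-\beta^2e^{-2\phi}.
\]
This is a real form of the two-particle Toda chain with the boundary terms of Sklyanin \cite{Sk}. The new integral $K$ enters as a coupling constant. Kuznetsov \cite{Ku} separated the variables for chains of this type. The matrices in Lemma \ref{spectral} are modelled on Sklyanin's construction, and the passage from \eqref{main} to Jacobi's inversion problem is the classical one for finite gap potentials, see \cite{Mu}. We carry out the computations directly.
\end{remark}

Put
\begin{equation}\label{thetaV}
\theta=\frac{\beta-\dot u}{u},\qquad V=\frac{\alpha+\beta\theta}{u}.
\end{equation}
Then
\begin{equation}\label{rel}
\theta^2+\xi=2V,\qquad \dot\theta=V+|u|^2,\qquad \dot V=\theta V+\beta\bar u .
\end{equation}
The first relation is \eqref{I1}. The second follows from it and \eqref{ueq}, since $\dot\theta=-(\ddot u+\theta\dot u)/u=\xi+|u|^2+\theta^2-V$. The third is the derivative of the first. We also define a quadratic polynomial in $x$, with coefficients depending on $t$, by
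\begin{equation}\label{Q}
16\,Q(x)=(4x-\theta^2)(4x+\bar\xi)-8|u|^2x+|u|^4+2\alpha u-2\theta u\dub .
\end{equation}
It is monic. Since $\xi+\bar\xi=2|u|^2+\mu$, its linear coefficient is $\frac\mu4-\frac V2$. We write \eqref{R} as $R=4R_2R_3$, with the quadratic factor $R_2$ and the cubic factor $R_3$.

\begin{lemma}\label{spectral}
For all $x$,
\begin{equation}\label{main}
\dot Q^2-2Q\ddot Q+4(V+x)Q^2=R(x).
\end{equation}
If $\beta\neq0$, let $k_0=\alpha/(2\beta)$, $x_0=k_0^2$ and $g=k_0+\beta/u$. Then
\begin{equation}\label{back}
\dot g+g^2=V+x_0,\qquad 2gQ(x_0)=\dot Q(x_0)+2k_0R_2(x_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $x=k^2$ and
\[
U(k)=\begin{pmatrix}k&u\\-\bar u&-k\end{pmatrix},\quad
\tilde U(k)=\begin{pmatrix}k&1\\V&-k\end{pmatrix},\quad
G(k)=\begin{pmatrix}\theta+2k&u\\V&\beta\end{pmatrix}.
\]
The relations \eqref{thetaV} and \eqref{rel} give $\dot G=\tilde UG-GU$ and $\det G=2k\beta-\alpha$. For a matrix
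\[
X=\begin{pmatrix}X_0&X_1+kX_2\\X_1-kX_2&X_3\end{pmatrix}
\]
whose components $X_j$ are even in $k$, the equation $\dot X=U(k)X+XU(-k)^{\top}$ means
\begin{equation}\label{Xeq}
\dot X_0=2uX_1,\quad \dot X_1=2xX_2+uX_3-\bar uX_0,\quad
\dot X_2=2X_1,\quad \dot X_3=-2\bar uX_1 .
\end{equation}
Recall that $\bar\alpha=-\alpha$ and that $\beta^2$ is real. By the conjugates of \eqref{ueq} and \eqref{I1},
\[
X_0=\bar\xi+4x,\qquad X_1=\dub,\qquad X_2=2\bar u-\frac{\alpha}{2x},\qquad X_3=-\bar u^2
\]
is a solution with $\det X=\alpha^2/(4x)-\beta^2$.

The matrix $Y=G(k)XG(-k)^{\top}$ has the same form. It solves the same equation with $\tilde U$ in place of $U$, that is, \eqref{Xeq} with $(u,\bar u)$ replaced by $(1,-V)$. Multiplying out gives
\begin{align*}
Y_0&=(\theta^2-4x)X_0+2\theta uX_1+4xuX_2+u^2X_3=-16Q,\\
Y_2&=2VX_0+2\beta X_1-\alpha X_2,\\
\det Y&=xD^2,\qquad\text{where } D=2\beta^2-\frac{\alpha^2}{2x}.
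\end{align*}
By \eqref{rel} and \eqref{I2}, the difference $C=Y_2-Y_0$ equals
\[
(\xi+4x)X_0+2\dot uX_1-(\alpha+4xu)X_2-u^2X_3=16x^2+4\mu x+|b_0|^2-D .
\]
Hence $C+D=16R_2$ and $x(C-D)=16R_3$. The differential equation for $Y$ gives $Y_1=\frac12\dot Y_0$ and $Y_3=\frac12\ddot Y_0-2xY_2-VY_0$. Therefore
\[
xD^2=Y_0Y_3-Y_1^2+xY_2^2=\tfrac12Y_0\ddot Y_0-\tfrac14\dot Y_0^2-(V+x)Y_0^2+xC^2 .
\]
Since $x(C^2-D^2)=64R$ and $Y_0=-16Q$, this is \eqref{main}.

The first equation in \eqref{back} follows at once from \eqref{thetaV}. At $k=k_0$ the second row of $G$ is $\beta/u$ times the first row, so the same holds for $Y$. Thus $Y_1-k_0Y_2=\beta Y_0/u$, that is, $\frac12\dot Y_0-k_0C=gY_0$. If $\alpha\neq0$, then $D(x_0)=0$ and $C(x_0)=16R_2(x_0)$. If $\alpha=0$, then $X$ and $C$ are regular at $k_0=0$, and the term $k_0C$ vanishes. In both cases we obtain the second equation in \eqref{back}.
\end{proof}

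We use the solution of Jacobi's inversion problem in the following form \cite{BEL}. Let $y^2=4x^5+\dots$ be a smooth curve with Kleinian sigma function $\sigma(z_1,z_2)$, and let $\wp_{ij}=-\partial_i\partial_j\log\sigma$. If $(x_1,y_1)$ and $(x_2,y_2)$ are finite points of the curve with $x_1\ne x_2$, and
\[
z=\sum_{j=1}^2\int_\infty^{(x_j,y_j)}\Big(\frac{dx}{y},\frac{x\,dx}{y}\Big),
\]
then $x_1,x_2$ are the roots of $x^2-\wp_{22}(z)x-\wp_{12}(z)$.

\begin{thB}
The functions $p(t)$ and $q(t)$ of every elastic strip can be found by quadratures. If $R$ has simple roots, there are constants $c_1,c_2$ such that
\begin{equation}\label{Qwp}
Q(x)=x^2-\wp_{22}\,x-\wp_{12},
\end{equation}
where the Kleinian functions of $y^2=R(x)$ are evaluated at $(c_1,c_2+t)$. In this case
\begin{equation}\label{solution}
p+iq=\begin{cases}
\dfrac{4\beta\,Q(x_0)}{\dot Q(x_0)+2k_0\big(R_2(x_0)-Q(x_0)\big)}&\text{if }\beta\ne0,\\[3ex]
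\dfrac{im}{4\wp_{22}+\mu}&\text{if }\beta=0.
\end{cases}
\end{equation}
\end{thB}

\begin{proof}
Write $Q=Q_0\tilde Q$ with monic factors, where $Q_0$ is independent of $t$ and has the largest possible degree. Then $\tilde Q$ satisfies \eqref{main} with right hand side $\tilde R=R/Q_0^2$, which is therefore a polynomial.

Suppose that $\tilde Q=Q$. If $Q$ had a double root for all $t$, then $Q$ and $\dot Q$ would vanish there. By \eqref{main} it would be a root of $R$, hence constant. So, apart from isolated values of $t$, there are two distinct non-constant roots $x_1,x_2$. By \eqref{main} the numbers $y_j=-\dot Q(x_j)$ satisfy $y_j^2=R(x_j)$. Moreover $y_1=(x_1-x_2)\dot x_1$ and $y_2=(x_2-x_1)\dot x_2$, so that
\begin{equation}\label{abel}
\frac{dx_1}{y_1}+\frac{dx_2}{y_2}=0,\qquad
\frac{x_1\,dx_1}{y_1}+\frac{x_2\,dx_2}{y_2}=dt .
\end{equation}

If $R$ has simple roots, then $Q_0=1$, and \eqref{abel} gives \eqref{Qwp}. In particular $V=2\wp_{22}+\frac\mu2$. For $\beta\neq0$ the function $Q(x_0)$ does not vanish identically, and \eqref{solution} follows from \eqref{back}. For $\beta=0$ we have $m\ne0$, because otherwise $R_3=xR_2$. Then \eqref{solution} follows from $uV=\alpha$.

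Now let $R$ be arbitrary. If $\tilde Q$ has degree two, its roots are given by \eqref{abel}. If $\tilde Q=x-x_1$, then $\dot x_1^2=\tilde R(x_1)$. If $\tilde Q=1$, then $Q$ is constant. So $Q$ and $V$ are always obtained by quadratures. It remains to recover $u$.

For $\beta\ne0$ we have $\tilde Q(x_0)\not\equiv0$. By \eqref{main}, the function
\[
\frac{\dot{\tilde Q}(x_0)+\sqrt{\tilde R(x_0)}}{2\tilde Q(x_0)}
\]
solves the Riccati equation in \eqref{back}. Hence all solutions of that equation, among them $g=k_0+\beta/u$, are obtained by quadratures. For $\beta=0\neq\alpha$ we have $u=\alpha/V$. For $\alpha=\beta=0$, \eqref{rel} says that the second derivative of $\log u$ is $-|u|^2$. Then $\arg u$ is an affine function of $t$, and $|u|=c/\cosh(c(t-t_0))$.
\end{proof}

\begin{remark}
The discriminant of $R$ is a nonzero polynomial in $\mu,|b_0|^2,m,K$. By Theorem 1 it is different from zero on an open dense subset of $\Omega$. For force--free strips, $b_0=0$, the polynomial $R$ is divisible by $x^2$. For momentum strips $q$ is constant. Then $w=0$ and $m=q^3+\mu q$, which gives
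\[
R_3=\big(x-\tfrac14q^2\big)\big(x+\tfrac18(q^2+\mu)\big)^2 .
\]
This explains why elliptic functions suffice for the two families of \cite{CP}.
\end{remark}

We complete the proof of Theorem 2, as stated in the introduction, by reconstructing the centerline. For $b_0=0$ this is done in \cite[Theorem 2]{CP}.

\begin{proposition}\label{center}
Let $b_0\ne0$, and choose the origin so that $b_1$ is parallel to $b_0$. Then
\[
|b_0|^2\gamma=b_0\times J+\Big(\int a_1\,ds\Big)b_0 .
\]
The frame is determined by $a_1,a_2,a_3$ and the azimuth $\varphi$ of $T$ about $b_0$, where $\dot\varphi=|b_0|\,pa_3/(a_2^2+a_3^2)$. If $R$ has simple roots, then up to additive constants
\begin{align*}
s&=t-\frac1\delta\Big(\Gamma+\int v^2dt\Big),\qquad
\int a_1\,ds=2\int|u|^2dt+\frac\mu2s,\\
\int|u|^2dt&=2\,\partial_2\log\sigma+\theta-\frac\mu2t,\\
\int v^2dt&=16\,\partial_1\log\sigma+2(\theta\bar\xi-\beta\bar u+u\dub)
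-\mu\int|u|^2dt-\frac{\mu^2}{4}t .
\end{align*}
\end{proposition}

\begin{proof}
We have $b_0\times J=|b_0|^2\gamma-\ip{\gamma}{b_0}b_0$ and $\ip{\gamma}{b_0}'=a_1$. The vector $T$ is parallel to $b_0$ only at isolated points. Elsewhere $\dot\varphi=|b_0|\ip{T\times\dot T}{b_0}/|T\times b_0|^2$, which is the stated formula.

If $R$ has simple roots, then $\delta\neq0$, since $R_2$ has discriminant $-\delta/4$. The formula for $s$ is Lemma \ref{Gamma}. The next two follow from $p^2\,ds=4|u|^2dt$ and $|u|^2=\dot\theta-V$. Finally, \eqref{ueq}, \eqref{rel} and \eqref{Q} give
\[
2\frac{d}{dt}(\theta\bar\xi-\beta\bar u+u\dub)
=2V\bar\xi+2\theta u\dub-2\alpha u-2|u|^4=|\xi|^2-|u|^4-16Q(0).
\]
Here $|\xi|^2-|u|^4=v^2+\mu|u|^2+\frac14\mu^2$ and $Q(0)=\partial_1\partial_2\log\sigma$.
\end{proof}

\section{M\"obius strips}

\begin{definition}\label{defM}
A M\"obius strip of length $L$ is a solution of \eqref{frenet} on $[0,L]$, with a positively oriented orthonormal frame and measurable $\kappa\ge0$ and $\tau$, such that $S=\int_0^LW(\kappa,\tau)\,ds$ is finite and
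\begin{equation}\label{bc}
\gamma(L)=\gamma(0),\quad T(L)=T(0),\quad N(L)=-N(0),\quad B(L)=-B(0).
\end{equation}
The point $\gamma(0)$ is its seam. The strip is elastic if there are constant vectors $b_0,b_1$ such that the functions $a_j,s_j$ defined by \eqref{b} satisfy \eqref{inv} almost everywhere.
\end{definition}

Straight pieces and jumps of $\kappa$ and $\tau$ are allowed. For an elastic M\"obius strip, $Z$ solves \eqref{ode} on $[0,L]$. If a M\"obius strip defines an elastic strip on $(0,L)$ in the sense of Section 2, then it is elastic by the first two conservation laws. The converse is part of the next theorem.

\begin{lemma}\label{double}
Let $\kappa,\tau$ be even functions on $[-l,l]$. Then the half turn about the line $\gamma(0)+\R N(0)$ maps $(\gamma,T,N,B)(s)$ to $(\gamma,-T,N,-B)(-s)$. The conditions \eqref{bc} hold between $s=-l$ and $s=l$ if and only if $\gamma(l)$ lies on this line and $B(l)=\pm N(0)$.
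\end{lemma}

\begin{proof}
The rotated and the reversed framed curve both solve \eqref{frenet}, and they agree at $s=0$. The second claim follows from the first.
\end{proof}

\begin{thC}
An elastic M\"obius strip is real analytic with $\kappa>0$ on the closed interval $[0,L]$. At the seam $|\lambda|=1$ and $a_3=s_3=0$. Moreover
\[
\kappa(L-s)=\kappa(s),\qquad\tau(L-s)=\tau(s),
\]
and the strip is invariant under the half turn about $\gamma(0)+\R B(0)$.
\end{thC}

\begin{proof}
By \eqref{b} and \eqref{bc}, the functions $a_1,s_1$ take equal values at $0$ and $L$, while $a_2,a_3,s_2,s_3$ take opposite values. Hence $r$ and $p=\sqrt{2a_1-\mu}$ take equal values, and so does $s_3=2p-r$. Therefore
\begin{equation}\label{s3}
s_3(0)=s_3(L)=0 .
\end{equation}

We show that $p>0$ on $(0,L)$. Suppose $p(s_*)=0$ for some $s_*\in[0,L]$, that is, $s_1(s_*)=0$ and $s_3(s_*)\le0$. Keep the $a_j$ constant and put
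\[
s_1=0,\qquad s_2=s_2(s_*)-a_3(s-s_*),\qquad s_3=s_3(s_*)+a_2(s-s_*).
\]
These functions solve \eqref{ode} with $\kappa=\tau=0$ on the interval where $s_3\le0$. By uniqueness they agree with $Z$ there. If $a_2(s_*)=0$, the whole centerline is straight, which is impossible. So $a_2(s_*)\ne0$. If $s_*$ were an interior point, we would get $s_3(0)<0$ or $s_3(L)<0$, contrary to \eqref{s3}.

Next suppose $p(0)=p(L)=0$. We have just seen that $a_2(0)\ne0$. Since $a_1(0)=\frac\mu2$, it follows that $\delta=a_2(0)^2+a_3(0)^2>0$. By Lemma \ref{Gamma} the continuous function $\Gamma$ is non-increasing on $[0,L]$. At the end points it equals $a_3s_2$, so $\Gamma(0)=\Gamma(L)$. Hence $\Gamma$ is constant and $\lambda\equiv0$. Then $B$ is constant, contrary to \eqref{bc}.

Thus $Z$ stays in $\Omega$ on $[0,L]$, which gives analyticity and $\kappa>0$. From \eqref{s3} and $s_3=p(1-\lambda^2)$ we get $|\lambda|=1$ at the seam.

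Now we compare the values of \eqref{K} at the two ends. All terms except the second agree, so the third conservation law gives
\[
0=K(0)-K(L)=4\,a_3(0)\,p(0)\,q(0).
\]
As $|q(0)|=p(0)>0$, we conclude $a_3(0)=a_3(L)=0$. Let $\iota$ be the reflection of $\R^6$ which changes the signs of $a_2$ and $s_2$. We have shown $\iota Z(L)=Z(0)$. The function $s\mapsto\iota Z(L-s)$ solves \eqref{ode} as well, so it equals $Z$. Hence $\kappa$ and $\tau$ are even about $L/2$. By Lemma \ref{double} the strip is invariant under a half turn, whose axis contains $\gamma(0)$ and has the direction $B(0)$.
\end{proof}

The symmetry reduces the closing problem to four equations.

\begin{proposition}\label{closing}
Up to similarity, the elastic M\"obius strips are exactly the elastic strips on intervals $[-l,l]$ with $\mu=-1$, $b_0\ne0$ and $a_2(0)=s_2(0)=0$ which satisfy
\begin{equation}\label{four}
\lambda(l)^2=1,\qquad \ip{T(l)}{N(0)}=\ip{N(l)}{N(0)}=0,\qquad\int_0^la_1\,ds=0 .
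\end{equation}
The unknowns are $p(0)$, $q(0)$, $a_3(0)$ and $l$. The scale invariant energy is $LS=4l^2$.
\end{proposition}

\begin{proof}
For an elastic M\"obius strip $\int_0^La_1\,ds=\ip{b_0}{\gamma(L)-\gamma(0)}=0$, that is, $S=-\mu L$. So we can scale to $\mu=-1$, and then $S=L$.

If $b_0=0$, then $p$ is constant and $w=pq$. By \eqref{qw} the point
\[
\gamma+\frac{1+\lambda^2}{p}N+\frac{s_2}{p^2}B
\]
is then constant. It is the center of the sphere found in \cite{SH2}. Comparing both ends gives $N(L)=N(0)$, which is false. Hence $b_0\ne0$. Now move the origin of the parameter to the midpoint. Then $Z(-s)=\iota Z(s)$, and the remaining conditions follow from Theorem 3 and Lemma \ref{double}.

Conversely, $a_2(0)=s_2(0)=0$ implies that $\kappa,\tau$ are even. Put $e=N(0)$ and $d=\gamma(l)-\gamma(0)$. By \eqref{four} we have $B(l)=\pm e$, $s_3(l)=0$ and $d\perp b_0$. Furthermore $e\perp b_0$, and
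\[
\ip{d}{b_0\times e}=\ip{J(l)-J(0)}{e}=\pm s_3(l)-s_2(0)=0 .
\]
So $d$ is parallel to $e$, and Lemma \ref{double} applies.
\end{proof}

To prove Theorem 4 we need a good competitor. Like Sadowsky's example \cite{Sa1}, it is built from helices.

\begin{lemma}\label{test}
There is a M\"obius strip with $|\lambda|\le\frac34$ and $LS<125$.
\end{lemma}

\begin{proof}
Along a helix with $\lambda=\tan\vartheta$, the frame rotates about the fixed vector $n=\sin\vartheta\,T+\cos\vartheta\,B$. An arc of length $\ell$ with rotation angle $\phi$ has energy $(1+\lambda^2)\phi^2/\ell$ and chord $\ell d$, where
\[
d=\sin\vartheta\;n+\frac{\cos\vartheta}{\phi}\,(N_{\rm start}-N_{\rm end}).
\]
Neither $d$ nor the final frame depends on $\ell$. We start at the origin with the standard basis $e_1,e_2,e_3$ as frame, and join three arcs with $\phi_j\in(0,\pi)$ and
\[
(\lambda_j,\cos\phi_j)=\Big(-\frac34,\frac45\Big),\quad
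\Big(0,\frac{48-25\sqrt2}{102}\Big),\quad\Big(\frac34,-\frac79\Big).
\]
The sines are $\frac35$, $\frac{80+15\sqrt2}{102}$ and $\frac{4\sqrt2}{9}$. At the ends of the three arcs, the coordinates of $e_2$ in the frame $T,N,B$ are exactly
\[
\Big(\frac{12}{25},\frac45,\frac9{25}\Big),\qquad
\Big(\frac{64}{75},-\frac{4\sqrt2}{15},\frac9{25}\Big),\qquad(0,0,1).
\]
The table lists, to four decimals, the angles and the $(e_1,e_3)$-components of the vectors involved.
\begin{center}\small
\begin{tabular}{c|c|c|c|c}
$j$&$\phi_j$&$T_{\rm end}$&$N_{\rm end}$&$d_j$\\ \hline
1&$0.6435$&$(0.8720,-0.0960)$&$(-0.4800,-0.3600)$&$(0.9567,-0.0324)$\\
2&$1.4465$&$(-0.3682,-0.3691)$&$(-0.9248,0.0506)$&$(0.3075,-0.2839)$\\
3&$2.4619$&$(-0.4962,0.8682)$&$(0.8682,0.4962)$&$(-0.7613,0.1678)$
\end{tabular}
\end{center}
Take $\ell_3=1$. The condition $\sum\ell_jd_j\in\R e_2$ is a regular linear system for $\ell_1,\ell_2$. Its solution satisfies $0.6285<\ell_1<0.6293$ and $0.5187<\ell_2<0.5198$. By Lemma \ref{double} the even extension is a M\"obius strip, and
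\[
LS=4\Big(\sum\ell_j\Big)\Big(\sum\frac{(1+\lambda_j^2)\phi_j^2}{\ell_j}\Big)
<4\cdot2.1491\cdot(1.030+4.035+9.471)<125 .\qedhere
\]
\end{proof}

\begin{thD}
Among the M\"obius strips of length $L$ there is one which minimizes $S$. Every minimizer is elastic, so up to similarity it is a solution of \eqref{four} with the least possible $l$. It satisfies $LS<125$, and its centerline is a simple unknotted closed curve.
\end{thD}

\begin{proof}
By Lemma \ref{test} and scaling, $L\inf S<125$. Fix the initial point and frame. Since $W\ge\kappa^2+2\tau^2$, a minimizing sequence of pairs $\omega=(\kappa,\tau)$ has a subsequence which converges weakly in $L^2$, and whose frames converge uniformly. The limit satisfies \eqref{frenet} and \eqref{bc}. It is a minimizer because $W$ is convex and lower semicontinuous.

Let $\omega_*$ be any minimizer. Since $W$ is not differentiable, we obtain the multipliers from the separation argument that is standard in optimal control. Let $E(\omega)\in\R^6$ be the end point and end frame, in a chart of the Euclidean group with $E(\omega_*)=0$. The map $E$ is continuously differentiable near $\omega_*$ in $L^2$. Consider the convex set
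\[
\mathcal C=\{(dE(\omega-\omega_*),y):\ S(\omega)<\infty,\ y\ge S(\omega)-S(\omega_*)\}\subset\R^7 ,
\]
where $dE$ is the derivative at $\omega_*$.

Suppose that $0$ is an interior point of $\mathcal C$. Then there are $\omega_0,\dots,\omega_6$ with $S(\omega_j)<S(\omega_*)$, such that the points $dE(\omega_j-\omega_*)$ are the vertices of a simplex $\Delta$ with $0$ in its interior. Let $A\colon\Delta\to L^2$ be the affine map which sends these vertices to $\omega_j-\omega_*$. As $\varepsilon\downarrow0$, the maps $z\mapsto\varepsilon^{-1}E(\omega_*+\varepsilon A(z))$ converge uniformly to the identity of $\Delta$. By Brouwer's theorem they have a zero for small $\varepsilon$. This zero gives a M\"obius strip, whose energy is less than $S(\omega_*)$ by convexity. This is a contradiction, so $\mathcal C$ has a supporting hyperplane at $0$.

A variation $(\hat\kappa,\hat\tau)$, with $\eta=\hat\tau T+\hat\kappa B$, rotates the end frame by $\int\eta\,ds$ and moves the end point by $\int\eta\times(\gamma(L)-\gamma)\,ds$. Hence every linear form on $\R^6$, composed with $dE$, can be written as
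\[
\int_0^L\ip{\eta}{b_1+\gamma\times b_0}\,ds=\int_0^L(s_3\hat\kappa+s_1\hat\tau)\,ds ,
\]
where $(b_0,b_1)\neq0$ if the form is not zero. So there are $c\ge0$, $b_0$ and $b_1$, not all zero, such that $\omega_*$ minimizes
\[
\int_0^L\Big(\frac c2W(\kappa,\tau)-s_3\kappa-s_1\tau\Big)ds
\]
among all $\omega$ of finite energy. Here $s_1,s_3$ are the fixed functions given by \eqref{b} along the minimizer. It follows that $\omega_*$ minimizes the integrand over $\{W<\infty\}$ at almost every point.

Suppose $c=0$. Then $s_1\equiv0$ and $\kappa s_3=0$, and also $\kappa s_2=s_1'=0$. So $J=0$ almost everywhere on the set $\{\kappa>0\}$, which has positive measure. The derivative of an absolutely continuous function vanishes almost everywhere on its zero set. Using this twice gives $T\times b_0=0$ and $N\times b_0=0$ almost everywhere on $\{\kappa>0\}$. Hence $b_0=0$ and $b_1=J=0$, a contradiction. So we may take $c=1$, and Lemma \ref{legendre} shows that the strip is elastic. The statement about $l$ follows from Proposition \ref{closing}.

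Finally, $B$ joins two antipodal points of the sphere with speed $|\tau|$. Thus $L\int\tau^2ds\ge\pi^2$, and
\begin{equation}\label{bend}
L\int_0^L\kappa^2ds\le LS-2\pi^2<106 .
\end{equation}
By Miura's inequality \cite[Theorem 1.1]{Mi}, proved for plane curves in \cite{MR}, an immersed closed $H^2$-curve with a double point satisfies $L\int\kappa^2ds\ge112.4$. So $\gamma$ is simple. By \eqref{bend} its total curvature is less than $\sqrt{106}<4\pi$, and the F\'ary--Milnor theorem \cite{Ml} shows that it is unknotted.
\end{proof}

\begin{remark}
In the corrected functional of \cite{F1,F2}, $\kappa$ may have either sign, and the density is $4\tau^2$ where $|\kappa|\le|\tau|$. This density is still at least $\kappa^2+2\tau^2$, and the strip of Lemma \ref{test} keeps its energy. So the last paragraph of the proof shows that every minimizing M\"obius strip of the corrected functional has a simple unknotted centerline, with no condition on the sign of $\kappa$. It remains open whether these minimizers coincide with those of Theorem 4.
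\end{remark}

\end{document}
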